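\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\frz}{\mathfrak{z}}
\newcommand{\frZ}{\mathfrak{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Gs}{\mathbf{G}}
\newcommand{\Hs}{\mathbf{H}}
\newcommand{\Ts}{\mathbf{T}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
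\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Maximal tori over finite fields]{Maximal tori and nilpotent elements of restricted Lie algebras over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Steinberg's formula for the number of maximal tori is shown to hold for a restricted Lie algebra, over a finite field and all its finite extensions, if and only if the maximal tori over the algebraic closure all have the same dimension. In that case the variety of maximal tori is rationally acyclic and Springer's formula for the number of nilpotent elements holds too. Otherwise the first correction to Steinberg's formula is determined. The characteristic is arbitrary.
\end{abstract}

\maketitle

\section{Introduction}

Fine and Herstein \cite{FH} found that there are $q^{n^2-n}$ nilpotent matrices of size $n$ over $\FF_q$. Steinberg \cite{Steinberg} proved that a connected reductive group of dimension $n$ and rank $r$ over $\FF_q$ has exactly $q^{n-r}$ rational maximal tori and the same number of unipotent elements. Springer \cite{Springer} obtained this value for the nilpotent elements of its Lie algebra. The first formula reflects the rational acyclicity of the variety of maximal tori (see \cite{Lehrer}), and the proof of that fact uses the transitive action of the group.

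A general restricted Lie algebra $\frg$ has no such group. Its maximal tori need not be conjugate, and they may even have different dimensions. Kaplansky \cite{Kaplansky} took up the count of nilpotent elements outside the classical setting, and Skryabin \cite{Skryabin} showed that the expected power of $q$ is correct for the Jacobson--Witt algebras. For arbitrary $\frg$, Premet proved that the nilpotent elements form a variety of codimension $MT(\frg)$, the largest dimension of a torus (see \cite{Premet} and \cite[\S 2.2]{PremetReg}). Schemes of tori were studied by Farnsteiner and Voigt \cite{FV}, and Farnsteiner \cite{Farnsteiner} showed that in the solvable case the varieties of tori are affine spaces. To our knowledge, no general form of the theorems of Steinberg and Springer has appeared.

The aim of this paper is to determine the restricted Lie algebras that satisfy Steinberg's formula. We prove that the number of tori of dimension $MT(\frg)$ over $\FF_{q^m}$ equals $q^{m(\dim\frg-\rk\frg)}$ for all $m$ if and only if all maximal tori over the algebraic closure have the same dimension (Theorem \ref{th:main}). Under this condition there are exactly $q^{\dim\frg-MT(\frg)}$ nilpotent elements over $\FF_q$ (Theorem \ref{th:nilpotent}). When the condition fails, we find the leading term of the deficit in the number of tori. The proofs use no classification and work in every characteristic. For the count of nilpotent elements the condition cannot be omitted (Example \ref{ex:sym}), but we do not prove that it is necessary.

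Like Elduque and Kochetov \cite{EK}, we regard a grading as a morphism from a diagonalizable group scheme, which allows the grading group to have torsion of order equal to the characteristic $p$. We apply this to $\ZZ_p^r$-gradings, where $\ZZ_p=\ZZ/p\ZZ$, and to the infinitesimal group scheme $\Gs$ with Lie algebra $\frg$. An embedding in a general linear group $\Hs$ relates the variety of all $\ZZ_p$-gradings to fixed points of $\mu_p$ on $\Hs/\Gs$. Thomason's concentration theorem \cite{Th92}, used in the manner of Vezzosi and Vistoli \cite{VV}, then shows that the cohomology of this variety is pure. On the other hand, the variety of tori of maximal dimension has no pure cohomology in positive degree, because its cohomology embeds in that of an open subset of $\frg$. The results come from comparing the two varieties.

Section \ref{se:tori} describes the schemes of tori in terms of gradings, and Section \ref{se:purity} proves the purity statement. The cohomological comparison is made in Section \ref{se:cohomology}, which also uses a geometric version of Quillen's poset of elementary abelian subgroups \cite{Quillen}. The counting formulas are derived in Section \ref{se:counting}, and Section \ref{se:examples} contains applications and examples.

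\section{Gradings and tori}\label{se:tori}

Throughout, $\FF$ is an algebraic closure of $\FF_p$ and $\frg$ is a restricted Lie algebra of finite dimension $n$ over $\FF$. We write $H^i$ for \'etale cohomology with coefficients in $\QQ_\ell$, $\ell\ne p$. Every scheme of finite type over $\FF$ is defined over a finite field, so its cohomology has weights \cite{WeilII}.

\subsection{Definitions and notation}

The following facts are standard (see \cite[Chapter 2]{SF}).

$\bullet$ Each $x\in\frg$ is uniquely a sum $x_s+x_n$ of commuting semisimple and nilpotent elements, in the sense of the $p$-map. An element $t$ is \emph{toral} if $t^{[p]}=t$. A \emph{torus} is a restricted subalgebra consisting of semisimple elements. It is abelian, and its toral elements are an $\FF_p$-form of it.

$\bullet$ The torus $\frt(x)$ generated by $x_s$ is spanned by the elements $x^{[p]^i}$ with $n\le i<2n$. Hence $\dim\frt(x)$ is lower semicontinuous in $x$. If $t_1,\ldots,t_r$ is a toral basis of $\frt$ and $\lambda_1,\ldots,\lambda_r\in\FF$ are linearly independent over $\FF_p$, then $\frt(\sum\lambda_it_i)=\frt$.

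$\bullet$ We write $\frz(\frt)$ for the centralizer of a torus $\frt$ and set $\frg_\frt=\frz(\frt)/\frt$. The tori of $\frg_\frt$ correspond to the tori $\frt'\supset\frt$ of $\frg$, and the centralizer of $\frt'/\frt$ is $\frz(\frt')/\frt$. The nilpotent elements of $\frz(\frt)$ map bijectively onto those of $\frg_\frt$.

$\bullet$ The Fitting null component of $\ad x$ is $\frz(\frt(x))$. Its least dimension is the \emph{rank} $\rk\frg$. The Cartan subalgebras are the centralizers of the maximal tori.

$\bullet$ We set $s=MT(\frg)$. A maximal torus of dimension less than $s$ will be called \emph{small}.

\subsection{Schemes of gradings}

Let $\Gs$ be the group scheme of height at most one with Lie algebra $\frg$. Its representations are the restricted $\frg$-modules. The diagonalizable group scheme with character group $\ZZ_p^r$ is $\mu_p^r$, and the morphisms $\mu_p^r\to\Gs$ correspond to $r$-tuples of commuting toral elements. As in \cite[\S 2]{EK}, such a morphism induces a $\ZZ_p^r$-grading on every representation of $\Gs$. On $\frg$ itself, the identity component of the grading is the centralizer of the tuple.

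Let $C_r\subset\frg^r$ be the closed subscheme of commuting toral tuples, and let $X_r$ be the locus of linearly independent ones. The next lemma is known (cf.\ \cite{FV}). We include the short proof.

\begin{lemma}\label{le:smooth}
The projection $C_r\to C_{r-1}$ is smooth. The tangent space of $C_r$ at $(t_1,\ldots,t_r)$ consists of the tuples $([a,t_1],\ldots,[a,t_r])$, $a\in\frg$. The subscheme $X_r$ is open and closed in $C_r$.
\end{lemma}

\begin{proof}
Let $(t_1,\ldots,t_{r-1})$ be a point of $C_{r-1}$ over a commutative $\FF$-algebra $R$. Its centralizer $\frz$ is the image of the idempotent $\prod(1-(\ad t_i)^{p-1})$, so it is a direct summand of $\frg\otimes R$ compatible with base change. Let $I\subset R$ be an ideal of square zero and let $t\in\frz$ be toral modulo $I$. Then $d=t^{[p]}-t$ lies in $I\frz$, commutes with $t$, and satisfies $d^{[p]}=0$. Hence $t+d$ is toral. This proves smoothness.

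By Jacobson's formula, the tangent space of the fiber at $t_r$ is
\[
\{y\in\frz\;|\;(\ad t_r)^{p-1}y=y\}=[\frz,t_r].
\]
The second assertion follows by induction on $r$. In particular, $0$ is an isolated point of $C_1$. So each $\FF_p$-linear relation among the $t_i$ defines an open and closed subset of $C_r$, which gives the last assertion.
\end{proof}

The group $GL_r(\FF_p)$ acts freely on $X_r$. The quotient $Y_r=Y_r(\frg)$ is a smooth affine scheme whose points are the tori of dimension $r$. Its dimension at $\frt$ is $n-\dim\frz(\frt)$. We write $Y=Y_s$.

Dividing by parabolic subgroups instead, we obtain smooth schemes of flags of tori, such as the scheme $Y_{r,r'}$ of pairs $\frt\subset\frt'$ of dimensions $r\le r'$. The map $Y_{r,r'}\to Y_{r'}$ is finite, \'etale and surjective. The map $Y_{r,r'}\to Y_r$ is smooth, and its fiber over $\frt$ is $Y_{r'-r}(\frg_\frt)$. To see the latter, note that lifting a toral element of $\frg_\frt$ amounts to solving an equation $z^{[p]}-z=b$ in $\frt$. Also, toral lifts $t,t'$ of commuting elements commute, since $[t,t']=(\ad t)^pt'=0$. Hence the fiber of $X_{r'}\to X_r$ is a finite \'etale torsor over $X_{r'-r}(\frg_\frt)$, and we may pass to the quotients.

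Let $\frZ_r\to Y_r$ be the vector bundle of pairs $(\frt,x)$ with $x\in\frz(\frt)$. It is smooth of pure dimension $n$.

\begin{lemma}\label{le:etale}
The projection $\frZ_r\to\frg$ is \'etale at $(\frt,x)$ if and only if $\frt$ is central in $\frz(\frt(x))$.
\end{lemma}

\begin{proof}
By Lemma \ref{le:smooth}, the image of the differential is $\frz(\frt)+[\frg,x]$. This is $\frg$ if and only if $\ad x$ is invertible on $\frg/\frz(\frt)$, that is, if and only if $\frz(\frt(x))\subset\frz(\frt)$. Since $\frt$ commutes with $x$, it lies in $\frz(\frt(x))$.
\end{proof}

We will use the following observation twice. If $V\subset\frg$ is open and nonempty, with complement $D$, then for $i>0$ the group $H^i(V)$ is isomorphic to $H^{i+1}_D(\frg)$, which is dual to $H_c^{2n-i-1}(D)(n)$. By \cite{WeilII},
\begin{equation}\label{eq:open}
\text{all weights of $H^i(V)$ are at least $i+1$}\qquad(i>0).
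\end{equation}
The first assertion below goes back to \cite{Premet,Farnsteiner}.

\begin{proposition}\label{pr:Y}
The variety $Y$ is irreducible of dimension $n-\rk\frg$. For $i>0$, all weights of $H^i(Y)$ are at least $i+1$.
\end{proposition}

\begin{proof}
Let $V$ be the dense open set of $x\in\frg$ with $\dim\frt(x)=s$. For $(\frt,x)\in\frZ_s$ the sum $\frt+\frt(x)$ is a torus, so $\frt(x)\subset\frt$. Thus $\frZ_s\to\frg$ is bijective over $V$, and it is \'etale there by Lemma \ref{le:etale}. So it is an isomorphism over $V$, and $x\mapsto\frt(x)$ is a surjective morphism $V\to Y$. Hence $Y$ is irreducible. The dimension formula follows by taking $x$ generic.

Fix $\lambda_1,\ldots,\lambda_s$ linearly independent over $\FF_p$. The map $(t_i)\mapsto\sum\lambda_it_i$ factors the finite \'etale cover $X_s\to Y$ through $V$. Hence $H^i(Y)\to H^i(V)$ is one-to-one, and \eqref{eq:open} applies.
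\end{proof}

\subsection{Small maximal tori}

Let $Z_r\subset Y_r$ be the set of maximal tori. It is closed, being the complement of the image of the smooth map $Y_{r,r+1}\to Y_r$. Codimension in a smooth scheme will always be measured inside the relevant connected component.

\begin{df}\label{df:c}
Let $c=c(\frg)$ be the least codimension in $Y_r$ of an irreducible component of $Z_r$, over all $r<s$. If there are no small tori, set $c=\infty$. For a torus $\frt$, set $c_\frt=c(\frg_\frt)$ if $\frt$ lies in a torus of dimension $s$, and $c_\frt=0$ otherwise.
\end{df}

\begin{lemma}\label{le:codim}
We have $c\ge1$. For every integer $j\ge0$, the set of $\frt\in Y_r$ with $c_\frt\le j$ lies in a closed subset of codimension at least $c-j$. It is empty if $c=\infty$.
\end{lemma}

\begin{proof}
Suppose a component of $Y_r$ consists of maximal tori. By Lemma \ref{le:etale}, the union of their centralizers contains a nonempty open subset of $\frg$. On this subset $\dim\frt(x)\le r$, so $r=s$. Hence $c\ge1$.

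For $r\le r'<s$, the preimage of $Z_{r'}$ in $Y_{r,r'}$ has codimension at least $c$. If $c_\frt\le j$, then for some such $r'$ this preimage meets the fiber over $\frt$ in a set with a component of codimension at most $j$ in that fiber. Indeed, this is the definition if $\frt$ lies in a torus of dimension $s$. Otherwise, take for $r'$ the largest dimension of a torus containing $\frt$. Since $Y_{r,r'}\to Y_r$ is smooth, the result follows from the theorem on dimensions of fibers.
\end{proof}

\section{The variety of $\ZZ_p$-gradings}\label{se:purity}

This section establishes the following property of $X_1$.

\begin{theorem}\label{th:purity}
For every $i$, the groups $H^i(X_1)$ and $H^i(Y_1)$ are pure of weight $i$.
\end{theorem}

We need three groups of published results. Here $K_*$ is Quillen's $K$-theory, and all schemes are smooth and quasi-projective over $\FF$, so vector bundles and coherent sheaves give the same equivariant theory \cite{Th87}.

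$\bullet$ Equivariant $K$-theory satisfies the projective bundle theorem and is invariant under torsors for equivariant vector bundles \cite{Th87}.

$\bullet$ Let a torus $\Ts$ act on $W$, and let $\rho$ be a prime ideal of its representation ring $R(\Ts)$. Let $\mu\subset\Ts$ be the subgroupscheme cut out by the characters $\chi$ with $\chi-1\in\rho$. Then the push-forward $K^\Ts_*(W^\mu)_\rho\to K^\Ts_*(W)_\rho$ is bijective \cite[Th\'eor\`eme 2.1]{Th92}.

$\bullet$ The Chern character is an isomorphism of $K_m(W)\otimes\QQ$ onto the motivic cohomology $\bigoplus_jH^{2j-m}(W,\QQ(j))$, compatible with products. Frobenius acts on the $j$-th summand by $p^j$. The category of geometric motives over $\FF$ with rational coefficients is rigid, it is generated by twists of motives of smooth affine schemes, and it has an $\ell$-adic realization \cite{CD19,CD16}.

\subsection{Transfer to a general linear group}

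Choose a faithful representation $\Gs\subset\Hs=\mathbf{GL}_N$, and let $\Ts$ be the diagonal torus. The quotient $M=\Hs/\Gs$ is a smooth affine scheme on which $\Ts$ acts from the left.

A point of $X_1$ induces a nontrivial $\ZZ_p$-grading on $\FF^N$, and the dimensions of its components are locally constant on $X_1$. Fix these dimensions by choosing a nonzero diagonal matrix $\tau$ with entries in $\FF_p$. Let $X_\tau\subset X_1$ be the corresponding open and closed subscheme, and let $\mu\cong\mu_p$ be the subgroupscheme of $\Ts$ with Lie algebra $\FF\tau$. Define
\[
Q=\{h\in\Hs\;|\;h^{-1}\tau h\in\frg\},\qquad P=\Ts\backslash Q.
\]
The map $Q\to X_\tau$, $h\mapsto h^{-1}\tau h$, is a torsor under the centralizer of $\tau$ in $\Hs$. Thus $P$ parametrizes the points of $X_\tau$ together with an ordered decomposition of each homogeneous component of $\FF^N$ into lines. It is a tower of affine bundles over a flag bundle on $X_\tau$, so
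\begin{equation}\label{eq:flag}
H^*(X_\tau)\to H^*(P)\quad\text{is one-to-one.}
\end{equation}
Since $\mu$ has height one, the condition defining $Q$ says that $h^{-1}\mu h\subset\Gs$. Therefore $M^\mu=Q/\Gs$.

For a smooth quasi-projective scheme $S$ with trivial actions, we have
\begin{equation}\label{eq:morita}
K_*^\Ts(M\times S)=K_*^\Gs((\Ts\backslash\Hs)\times S),\qquad
K_*^\Ts(M^\mu\times S)=K_*^\Gs(P\times S).
\end{equation}

\begin{lemma}\label{le:kunneth}
The space $K_0(P)\otimes\QQ$ has finite dimension. For every $S$, the product map
\[
K_0(P)\otimes K_*(S)\otimes\QQ\to K_*(P\times S)\otimes\QQ
\]
is bijective.
\end{lemma}

\begin{proof}
Coherent $\Gs$-sheaves on $S$ are coherent modules over $\mathcal{O}_S\otimes u(\frg)$, where $u(\frg)$ is the restricted enveloping algebra. By d\'evissage along the radical of $u(\frg)$, we get $K_*^\Gs(S)=R(\Gs)\otimes K_*(S)$, with $R(\Gs)$ free of finite rank. The variety $\Ts\backslash\Hs$ is an equivariant tower of affine bundles over the flag variety. By \eqref{eq:morita}, the group $K_0^\Ts(M)$ therefore has finite rank, and
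\[
K_0^\Ts(M)\otimes K_*(S)\to K_*^\Ts(M\times S)
\]
is bijective.

Let $\zeta$ be a primitive complex $p$-th root of unity and $\Lambda=\QQ(\zeta)$. Let $\rho$ be the kernel of
\[
R(\Ts)\to R(\mu)=\ZZ[z]/(z^p-1)\to\Lambda,\qquad z\mapsto\zeta.
\]
The subgroupscheme attached to $\rho$ is $\mu$. Push-forward commutes with products by $K_*(S)$. So the concentration theorem shows that $K_0^\Gs(P)_\rho$ has finite dimension over $\QQ$ and that
\begin{equation}\label{eq:localized}
K_0^\Gs(P)_\rho\otimes K_*(S)\to K_*^\Gs(P\times S)_\rho
\end{equation}
is bijective. We will exhibit the map in the statement, tensored with $\Lambda$, as a retract of \eqref{eq:localized} tensored with $\Lambda$.

The group $\mu$ acts trivially on $M^\mu\times S$, so every $\Ts$-bundle $E$ on this scheme is $\ZZ_p$-graded: $E=\bigoplus E_j$. Each $E_j$ gives a $\Gs$-bundle on $P\times S$. Forget its $\Gs$-action and form $\sum\zeta^j[E_j]$. Since the functors $E\mapsto E_j$ are exact, this defines a map
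\[
\beta\colon K_*^\Gs(P\times S)\to K_*(P\times S)\otimes\Lambda,
\]
compatible with products by $K_0^\Gs(P)$ and $K_*(S)$. A character of $\Ts$ that restricts to $z^j$ is sent to $\zeta^j[L]$ for some line bundle $L$, and $[L]-1$ is nilpotent. Hence the elements of $R(\Ts)$ outside $\rho$ are sent to units, and $\beta$ extends to the localization at $\rho$.

As $\Gs$ has height one, the relative Frobenius morphism $F_P\colon P\to P^{(p)}$ is $\Gs$-invariant. Pull-back therefore gives
\[
\alpha\colon K_*(P^{(p)}\times S)\to K_*^\Gs(P\times S).
\]
The bundles so obtained have trivial $\ZZ_p$-grading, so $\beta\alpha=(F_P\times1)^*$. This map is rationally bijective for every $S$. Indeed, the Frobenius morphism of a product induces a rational bijection, and it is the composite of the two partial Frobenius morphisms in either order. The maps $\alpha$ and $\beta$ commute with products by $K_*(S)$, so they give the required retraction.
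\end{proof}

\subsection{Proof of Theorem \ref{th:purity}}

Choose a basis of $CH^*(P)\otimes\QQ$ consisting of classes $b_i$ of codimension $d_i$. They define a morphism from the motive $\mathsf{M}(P)$ to $\bigoplus_i\QQ(d_i)[2d_i]$. Let $\mathsf{C}$ be its cone. Lemma \ref{le:kunneth} and the Chern character show that
\[
\Hom\bigl(\mathsf{M}(S)\otimes\mathsf{C},\QQ(j)[m]\bigr)=0
\]
for all $S$ and all integers $j,m$. So the dual of $\mathsf{C}$ receives no nonzero morphism from a generator, whence $\mathsf{C}=0$.

Applying the $\ell$-adic realization, we see that $H^*(P)$ is spanned by the classes of the cycles $b_i$. These are defined over a finite field, so $H^i(P)$ is pure of weight $i$. By \eqref{eq:flag}, the same holds for each $X_\tau$, and hence for $X_1$. Finally, $H^i(Y_1)$ is a direct summand of $H^i(X_1)$.\qed

\section{Cohomology of the variety of tori}\label{se:cohomology}

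\begin{theorem}\label{th:connectivity}
We have $H^i(Y)=0$ for $0<i<2c-1$. In particular, $Y$ has the cohomology of a point if $\frg$ has no small tori.
\end{theorem}

The proof is by induction on $n$, with the following lemma as the inductive step.

\begin{lemma}\label{le:relative}
Assume Theorem \ref{th:connectivity} in dimensions less than $n$. Let $1\le r\le s$, let $B\to Y_r$ be finite \'etale, and let $f\colon W\to B$ be the base change of $Y_{r,s}\to Y_r$. Then the relative cohomology $H^i(B,W)$ vanishes for $i<2c$. Thus $f^*\colon H^i(B)\to H^i(W)$ is bijective for $i<2c-1$ and one-to-one for $i=2c-1$.
\end{lemma}

\begin{proof}
We may take $B$ connected, of dimension $b$. Let $\cK$ be the cone of $f_!f^!\QQ_\ell\to\QQ_\ell$. Since $f$ is smooth, base change and Poincar\'e duality identify the stalk of $\mathcal{H}^{-i}(\cK)$ with the reduced homology of the fiber in degree $i-1$. Here the empty set has reduced homology in degree $-1$.

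The fiber over a point above $\frt$ is empty if $c_\frt=0$. Otherwise it is the variety of tori of maximal dimension in $\frg_\frt$. By Proposition \ref{pr:Y} and the induction hypothesis, the stalk vanishes unless $i\ge2c_\frt$.

By Lemma \ref{le:codim}, the support of $\mathcal{H}^{-i}(\cK)$ has codimension at least $c-i/2$. Hence $H^a_c(B,\mathcal{H}^{-i}(\cK))=0$ for $a>2b-2c+i$, and so $H_c^m(B,\cK)=0$ for $m>2b-2c$. Up to a twist, $H_c^{2b-i}(B,\cK)$ is dual to $H^i(B,W)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:connectivity}]
If $s=0$, then $Y$ is a point. Let $s\ge1$ and $0<i<2c-1$. The finite \'etale cover $Y_{1,s}\to Y$ and Lemma \ref{le:relative} give
\[
H^i(Y)\hookrightarrow H^i(Y_{1,s})\cong H^i(Y_1).
\]
The right side is pure of weight $i$ by Theorem \ref{th:purity}. The left side has weights at least $i+1$ by Proposition \ref{pr:Y}. Hence $H^i(Y)=0$.
\end{proof}

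\subsection{The ordered scheme of tori}

The rest of this section is needed only when small tori exist. Assume $s\ge1$.

By an \emph{ordered scheme} we mean a partially ordered object in the category of schemes. Its cohomology is that of its nerve, the simplicial scheme whose $m$-th term parametrizes the chains $x_0\le\cdots\le x_m$ (see \cite[\S 5]{HodgeIII}). Two monotone maps $f\le g$ are simplicially homotopic, so they induce the same map in cohomology.

Let $\cP=\coprod_{r\ge1}Y_r$, ordered by inclusion. The terms of its nerve are disjoint unions of schemes of flags. Let $U\subset\frg$ be the open set of elements that are not nilpotent.

\begin{proposition}\label{pr:embedding}
There is an embedding $H^*(\cP)\hookrightarrow H^*(U)$ that respects weights.
\end{proposition}

\begin{proof}
We use two auxiliary ordered schemes. Both consist of pairs formed by a nonzero torus and an element $x\in U$, and both are ordered by inclusion of the tori, with $x$ fixed.

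Let $\cU$ consist of the pairs $(\frt',x)$ with $\frt'$ central in $\frz(\frt(x))$. By Lemma \ref{le:etale}, it is an open subscheme of $\coprod_{r\ge1}\frZ_r$, and the terms of its nerve are \'etale over $U$. The fiber of $\cU$ over $x$ is a finite ordered set with a greatest element, namely the maximal torus of the center of $\frz(\frt(x))$. This torus is nonzero because it contains $x_s$. So the nerve has contractible fibers, and it gives a resolution of the constant sheaf on $U$. Therefore $H^*(\cU)=H^*(U)$, and the same holds after any base change over $U$. It remains to prove that $H^*(\cP)\to H^*(\cU)$ is one-to-one.

Let $\cE$ consist of the pairs $(\frt,x)$ with $0\ne x\in\frt$, and define $\overline{\cE}$ in the same way but allowing $x=0$. The nerve of $\overline{\cE}$ is termwise a vector bundle over that of $\cP$, with fiber the smallest torus in the chain. So $H^*(\overline{\cE})=H^*(\cP)$.

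The map $\phi(\frt,x)=(\frt,x^{[p]})$ acts on the pair $(\overline{\cE},\cE)$, and it acts trivially on $H^*(\overline{\cE})$. In a toral basis it raises the coordinates to the $p$-th power. Hence it multiplies the Thom class of a bundle of rank $r\ge1$ by $p^r$. By the spectral sequence of the nerve, $1$ is not an eigenvalue of $\phi^*$ on $H^*(\overline{\cE},\cE)$. Consequently $H^*(\overline{\cE},\cE)\to H^*(\overline{\cE})$ is zero, and $H^*(\cP)\to H^*(\cE)$ is one-to-one.

Now consider $\cE\times_U\cU$, which has the same cohomology as $\cE$. At a point $(\frt,\frt',x)$ the tori commute, since $\frt\subset\frz(\frt(x))$. The sum $\frt+\frt'$ defines a morphism to $\cP$, because linear relations among commuting toral elements are locally constant (Lemma \ref{le:smooth}). The inclusions
\[
\frt\subset\frt+\frt'\supset\frt'
\]
show that the two projections $\cE\times_U\cU\to\cP$ induce the same map in cohomology. The first induces a one-to-one map, and the second factors through $\cU$.
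\end{proof}

\begin{theorem}\label{th:poset}
The reduced cohomology $\widetilde H^i(\cP)$ vanishes for $i<2c$. All weights of $\widetilde H^*(\cP)$ are at least $2c+1$.
\end{theorem}

\begin{proof}
Let $\cQ$ consist of the pairs $0\ne\frt\subset\frm$ with $\dim\frm=s$, ordered by inclusion of $\frt$ with $\frm$ fixed. Lemma \ref{le:relative} applies to each term of the nerve of the map $\cQ\to\cP$, $(\frt,\frm)\mapsto\frt$. Hence $H^i(\cP)\to H^i(\cQ)$ is one-to-one for $i<2c$.

This map is also induced by $(\frt,\frm)\mapsto\frm$, which factors through $Y$. So $H^i(\cP)\to H^i(Y)$ is one-to-one for $i<2c$. In particular, $\widetilde H^0(\cP)=0$.

In the same range, the composite $H^i(\cP)\to H^i(Y)\to H^i(Y_{1,s})$ is one-to-one. It factors through $H^i(Y_1)$, because the two maps $Y_{1,s}\to\cP$ are comparable. By Theorem \ref{th:purity}, $H^i(\cP)$ is pure of weight $i$ for $i<2c$. But for every $i>0$ its weights are at least $i+1$, by Proposition \ref{pr:embedding} and \eqref{eq:open}. Both assertions follow.
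\end{proof}

\section{Counting tori and nilpotent elements}\label{se:counting}

From now on $\frg=\frg_0\otimes_{\FF_q}\FF$ for a restricted Lie algebra $\frg_0$ over $\FF_q$. The schemes above are then defined over $\FF_q$, and $Y_r(\FF_q)$ is the set of tori of dimension $r$ defined over $\FF_q$.

\begin{theorem}\label{th:main}
Let $d=\dim\frg-\rk\frg$, and let $Y$ be the variety of tori of maximal dimension in $\frg$. The following conditions are equivalent:
\begin{enumerate}
\item[1)] all maximal tori of $\frg$ have the same dimension;
\item[2)] $Y$ has the $\ell$-adic cohomology of a point;
\item[3)] $|Y(\FF_{q^m})|=q^{md}$ for all $m\ge1$.
\end{enumerate}
If they fail, let $c$ be as in Definition \ref{df:c}. Let $\kappa_m$ be the number of irreducible components of codimension $c$ of the sets $Z_r$, $r<s$, that are defined over $\FF_{q^m}$. Then, as $m\to\infty$,
\begin{equation}\label{eq:deficit}
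|Y(\FF_{q^m})|=q^{md}-\kappa_m\,q^{m(d-c)}+O\bigl(q^{m(d-c-1/2)}\bigr).
\end{equation}
\end{theorem}

\begin{proof}
Let $F$ be the geometric Frobenius. For a smooth scheme $W$ over $\FF_q$, the trace formula and Poincar\'e duality give
\beg{}in{equation}\label{eq:trace}
\sum_{w\in W(\FF_q)}q^{-\dim_wW}=\sum_i(-1)^i\tr\bigl(F^{-1}\,|\,H^i(W)\bigr).
\end{equation}
So 2) implies 3), while 1) implies 2) by Theorem \ref{th:connectivity}. If 1) fails, then $\kappa_m\ge1$ for all sufficiently divisible $m$, and \eqref{eq:deficit} contradicts 3). It remains to prove \eqref{eq:deficit}.

We write $q$ for $q^m$, and all implied constants will be independent of $m$. Sums will run over tori defined over $\FF_q$. Put $w(\frt)=q^{\dim\frz(\frt)-n}$ and
\[
\delta(\frg)=\sum_{0=\frt_0\subsetneq\frt_1\subsetneq\cdots\subsetneq\frt_k}(-1)^k\,w(\frt_k),
\]
where $k\ge0$. If $\frg$ has no nonzero tori, then $\delta(\frg)=1$. Otherwise, apply \eqref{eq:trace} to the schemes of strict flags, whose dimension at a flag is $n-\dim\frz(\frt_k)$. This gives
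\[
\delta(\frg)=-\sum_i(-1)^i\tr\bigl(F^{-1}\,|\,\widetilde H^i(\cP)\bigr).
\]
The schemes of flags of the algebras $\frg_\frt$ are fibers of finitely many morphisms of finite type, so their Betti numbers are bounded independently of $\frt$. Theorem \ref{th:poset} for $\frg_\frt$, together with $c(\frg_\frt)\ge c_\frt$, now yields
\begin{equation}\label{eq:delta}
\delta(\frg_\frt)=O(q^{-c_\frt-1/2})\quad\text{uniformly for all $\frt$ that are not maximal.}
\end{equation}
If $c_\frt=\infty$, this means that $\delta(\frg_\frt)=0$.

Next we have
\begin{equation}\label{eq:moebius}
\sum_\frt w(\frt)\,\delta(\frg_\frt)=\sum_{\frt_0\subsetneq\cdots\subsetneq\frt_k}(-1)^k\,w(\frt_k)=1.
\end{equation}
Indeed, the chains in the middle sum cancel in pairs on adding or removing the zero torus, except for the chain consisting of $0$ alone.

By Lemma \ref{le:codim}, the sum of $w(\frt)$ over the tori with $c_\frt=j$ is $O(q^{j-c})$. The finite values of $c_\frt$ are at most $n$. So by \eqref{eq:delta} the tori that are not maximal contribute $O(q^{-c-1/2})$ to \eqref{eq:moebius}. Therefore
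\begin{equation}\label{eq:mass}
\sum_{\frm\text{ maximal}}w(\frm)=1+O(q^{-c-1/2}).
\end{equation}
The tori of dimension $s$ contribute $q^{-d}|Y(\FF_q)|$ to the left side. By the Lang--Weil estimates, the small tori contribute $\kappa_mq^{-c}+O(q^{-c-1/2})$. This proves \eqref{eq:deficit}.
\end{proof}

\begin{theorem}\label{th:nilpotent}
Let $\frg_0$ be a finite-dimensional restricted Lie algebra over $\FF_q$. Assume that all maximal tori of $\frg_0\otimes\FF$ have the same dimension $s$. Then $\frg_0$ has exactly $q^{\dim\frg_0-s}$ nilpotent elements.
\end{theorem}

\begin{proof}
We use induction on $n$. For a semisimple element $y\in\frg_0$, write $\frz(y)=\frz(\frt(y))$, and let $\nu(y)$ be the number of nilpotent elements of $\frg_0$ commuting with $y$. The Jordan decomposition gives
\begin{equation}\label{eq:jordan}
q^n=\sum_y\nu(y).
\end{equation}

The maximal tori of $\frg_{\frt(y)}$ correspond to the maximal tori of $\frg$ containing $y$, so they all have the same dimension. For $y\ne0$, the induction hypothesis gives $\nu(y)=q^{\dim\frz(y)-s}$.

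For every $y$, Theorem \ref{th:main} applied to $\frg_{\frt(y)}$ shows that $y$ lies in exactly $q^{\dim\frz(y)-\rk\frg}$ maximal tori defined over $\FF_q$. Count the pairs formed by such a torus and one of its $q^s$ rational elements:
\[
q^{n-\rk\frg}\,q^s=\sum_yq^{\dim\frz(y)-\rk\frg}.
\]
Thus $q^n=\sum_yq^{\dim\frz(y)-s}$. The terms with $y\ne0$ agree with those of \eqref{eq:jordan}. Hence $\nu(0)=q^{n-s}$.
\end{proof}

\section{Applications and examples}\label{se:examples}

The Cartan subalgebras of $\frg_0$ correspond to the maximal tori of $\frg$ defined over $\FF_q$. Hence we obtain:

\begin{corollary}
Under the assumptions of Theorem \ref{th:nilpotent}, the algebra $\frg_0$ has exactly $q^{\dim\frg-\rk\frg}$ Cartan subalgebras.\qed
\end{corollary}

An algebra with $MT(\frg)=1$ has no small tori, so in this case no hypothesis is needed:

\begin{corollary}
If $MT(\frg)=1$, then $\frg_0$ has exactly $q^{\dim\frg-1}$ nilpotent elements.\qed
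\end{corollary}

\begin{remark}
Condition 1) of Theorem \ref{th:main} depends only on $\frg$, so the formulas hold for all its $\FF_q$-forms at once. The condition is known for Lie algebras of smooth affine algebraic groups \cite{Humphreys} and for solvable algebras \cite{Winter}. For $p>3$, it is also known for the restricted simple algebras of Cartan type \cite[\S 7.5]{Strade} and for the restricted Melikian algebra \cite{PremetWilson}. In particular, the counts of Springer and Skryabin are special cases of Theorem \ref{th:nilpotent}. Every $\FF_q$-form of the restricted Melikian algebra has $q^{123}$ nilpotent elements.
\end{remark}

Small tori do occur in familiar algebras.

\begin{example}
Let $p>3$ and let $\frg=W(1;2)+\FF\partial^p$ be the minimal $p$-envelope of the Zassenhaus algebra. Then $MT(\frg)=2$, and the standard subalgebra $W(1;2)_{(0)}$ is restricted and has a nil ideal of codimension one (see \cite[\S 2.1]{Chen}). The centralizer of the toral element $x\partial$ is $\mathfrak{a}\oplus\FF\partial^p$, where
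\[
\mathfrak{a}=\operatorname{span}\{x^{(1+pi)}\partial\;|\;0\le i<p\}\subset W(1;2)_{(0)}.
\]
The subspace $\mathfrak{a}$ is a restricted ideal of this centralizer, and the quotient has zero $p$-map. So every torus containing $x\partial$ lies in $\mathfrak{a}$ and has dimension $1$. Thus $\FF x\partial$ is small. By Theorem \ref{th:main}, every form of $\frg$ violates Steinberg's formula over some finite extension of its field of definition.
\end{example}

The next example belongs to the family of symmetric matrices, whose nilpotent elements were counted in \cite{BGS}. It shows that Theorem \ref{th:nilpotent} is false without its hypothesis.

\begin{example}\label{ex:sym}
Let $p=2$, and let $\frg_0$ consist of the symmetric matrices
\[
\begin{pmatrix}a&z&y\\ z&b&x\\ y&x&a+b\end{pmatrix}
\]
over $\FF_q$. This space is closed under commutators and squares, and $n=5$, $s=2$. The matrix with $a=b=0$ and $x=y=z=1$ is the orthogonal projection onto a plane on which the standard bilinear form is alternating. Its centralizer is $\mathfrak{sl}_2$, whose only nonzero torus in characteristic $2$ is the center. So this matrix spans a small torus.

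Put $u=(x+z)^2$, $v=(y+z)^2$ and $w=(x+y+z)^2$, which is a bijective change of variables on $\FF_q^3$. The characteristic polynomial shows that the matrix is nilpotent if and only if
\[
w=a^2+ab+b^2,\qquad au+bv=ab(a+b).
\]
There are $q$ solutions for each $(a,b)\ne(0,0)$, and $q^2$ solutions for $(a,b)=(0,0)$. Hence $\frg_0$ has $q^3+q^2-q$ nilpotent elements, rather than $q^3$.
\end{example}

\begin{remark}
The error term in \eqref{eq:mass} is zero when there are no small tori. We do not know whether it is always zero. If it were, the orders of the Cartan subalgebras of any restricted Lie algebra over a finite field would add up to the order of the algebra.
\end{remark}

\end{document}
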